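\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\neff}{n_{\epsilon}}
\allowdisplaybreaks

\title{Confidence Intervals for General Regression Models\\ with Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
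We consider regression with i.i.d.\ errors from an unknown and unrestricted distribution, and a regression function that is only assumed to be bounded. A linear program gives a confidence interval for any contrast of the regression function, with finite-sample coverage under every error distribution. Under Huber contamination of unknown level $\epsilon$, the interval is longer than the Gaussian one by at most an explicit factor. For $\epsilon$ bounded away from zero this factor is sharp up to constants, even if the error distribution is known. For a difference of two group means, the optimal length is of order $\log m/(\sqrt m\log\log m)$ with $m=n(1-\epsilon)^2$. The logarithms disappear once a pilot estimator converges uniformly at any polynomial rate. We also construct a transformation of the responses that turns arbitrary noise into sub-Gaussian noise while preserving all contrasts of the regression function. Both procedures rest on a new inequality of optimal order: a nonnegative function $u$ with bounded derivatives satisfies $\|u\|_\infty\le Ck\|P(d/dx)u\|_\infty$ for every real polynomial $P$ of degree $k$ with $P(0)=1$.
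\end{abstract}

\section{Introduction}\label{sec:intro}

We study the regression model
\begin{equation}
y_i=\theta_i+z_i,\qquad i=1,\dots,n, \label{eq:model}
\end{equation}
where $\theta_i=f(X_i)$ and the errors $z_i$ are i.i.d.\ from an unknown distribution $F$, independently of the covariates. We condition on the covariates, so that $\theta$ is a fixed vector. The leading example of $F$ is the contamination model of \citet{huber},
\begin{equation}
F=(1-\epsilon)N(0,1)+\epsilon Q, \label{eq:huber}
\end{equation}
where $Q$ is arbitrary and $\epsilon\in[0,1)$ is unknown and may be close to one. We write $\neff=n(1-\epsilon)^2$. About the signal we assume only that
\begin{equation}
\max_i\theta_i-\min_i\theta_i\le 2B \label{eq:range}
\end{equation}
for a given $B>0$. If a pilot estimator from an independent sample has been subtracted from the responses, then $B$ bounds its error. A constant can be moved between $\theta$ and an unrestricted $F$, so the identifiable linear functionals are the \emph{contrasts} $a^T\theta$ with $\sum_ia_i=0$. Slope coefficients, average treatment effects and jumps of a regression function are all estimated through contrasts. We want a confidence interval for a contrast that is valid for every $F$.

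When $f$ is linear in $p$ covariates, noise of the form \eqref{eq:huber} behaves like Gaussian noise of standard deviation $1/(1-\epsilon)$. This was shown for estimation by \citet{dns}. \citet{xgl} showed it for inference on one coefficient. Their interval has length $O(\neff^{-1/2})$ and does not use $\epsilon$, provided that the design is i.i.d., symmetric and sub-Gaussian and that $p^2/(n(1-\epsilon)^4)$ is small. In location models, by contrast, not knowing $\epsilon$ makes the optimal interval much longer \citep{luogao,wcg}. It is therefore natural to ask whether free adaptation is a property of linear models or of regression in general, and what arbitrary noise costs when $f$ has no special structure.

The obstacle is that robustness distorts the signal. If the responses are passed through a bounded score $\psi$, then
\[
\E\psi(y_i)=h(\theta_i),\qquad h(x)=\int\psi(x+z)\,dF(z),
\]
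and $h$ is nonlinear and unknown. The usual remedy is to estimate $\theta$ so well that $h$ can be replaced by its tangent. For root-$n$ inference this takes an accuracy of $n^{-1/4}$, which is the source of the condition $p^2\ll n$. Under \eqref{eq:range} alone, $\theta$ cannot even be estimated consistently.

We show that adaptation is nevertheless free, and we determine the cost of arbitrary noise. Define
\begin{equation}
\kappa(m,B)=1+B+\frac{\log(e+m)}{\log\big(e+\log(e+m)/B\big)}. \label{eq:kappa}
\end{equation}
We construct an interval for $a^T\theta$ that is valid for every $F$ and every $n$. Under \eqref{eq:huber} its length is at most a constant times
\begin{equation}
\frac{\kappa(\neff,B)}{1-\epsilon}\,\|a\|. \label{eq:rate}
\end{equation}
For the difference of two group means, and $\epsilon$ bounded away from zero, we prove a matching lower bound that holds even when $F$ is known. The optimal length in this problem has three regimes of particular interest:
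\[
\frac{1}{\sqrt{\neff}}\ \text{ if }B=\neff^{-\gamma},\ 0<\gamma\le\tfrac12;\qquad
\frac{\log\neff}{\sqrt{\neff}\,\log\log\neff}\ \text{ if }B\asymp1;\qquad
\frac{B}{\sqrt{\neff}}\ \text{ if }B\ge\log\neff .
\]
Thus any polynomial uniform rate for the pilot restores the parametric length. Without a pilot the parametric length is impossible, even with one percent of contamination, but it is missed only by a logarithmic factor.

Our second procedure treats all contrasts at once. From the responses alone it computes a function $\psi$ and a number $\wh\sigma$ such that the vector $(\psi(y_i)-\theta_i)_{i\le n}/\wh\sigma$ is sub-Gaussian in every contrast direction, whatever $F$ is. Under \eqref{eq:huber}, $\wh\sigma$ is at most of order $\log n/(1-\epsilon)$ for bounded $B$, and of order $1/(1-\epsilon)$ for polynomially small $B$. Methods designed for Gaussian errors can then be run on the transformed data.

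Both length bounds come from one analytic fact, Theorem~\ref{thm:key}. Adding any linear combination of its first $k$ derivatives to a nonnegative function reduces its supremum norm by a factor of at most $O(k)$.

\subsection{Related Work}

The closest work is that of \citet{xgl}, described above. \citet{cs} adapt to the shape of a symmetric error distribution in linear models. Beyond linear regression, \citet{dnns} recover structured signals under symmetric oblivious noise, \citet{caizhou} use local medians to reduce smooth nonparametric regression to a Gaussian problem, and \citet{lineykov} study minimax estimation with heavy-tailed, mean-zero errors and adversarial corruption. The theory of optimal intervals for linear functionals \citep{donoho,ak} is exact for Gaussian errors and extends asymptotically under moment conditions. \citet{lbp} transform samples from certain known location families (uniform, Erlang and Laplace) into other families. To our knowledge, no earlier method gives inference at a nearly parametric rate when $F$ is arbitrary and the signal is merely bounded.

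Several of our ingredients have precedents. Choosing a score whose higher derivatives have mean zero is the idea of higher-order orthogonality \citep{wl,msz,bjnw}. The new point is that a bounded score of this kind exists for every $F$, has size linear in the order, and can be learned from the same sample. Cancelling an unknown common convolution factor is the cross-relation method of blind channel identification \citep{xltk}. Optimizing a functional over the mixing distributions that fit a Kolmogorov band is the $F$-localization approach of \citet{iw}, who take the noise distribution as known. Our lower bound uses two priors, as in \citet{lns}. Nearly periodic contamination was used for computational lower bounds by \citet{dgklp}.

\subsection{Paper Organization}

Section~\ref{sec:main} states the algorithms and the main theorems. Section~\ref{sec:CI} derives the interval and introduces the inequality behind it. Section~\ref{sec:ext} treats structured regression models. Proofs are in Section~\ref{sec:proof}.

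\subsection{Notation}

For a vector, $\|a\|$ and $\|a\|_1$ are the $\ell_2$ and $\ell_1$ norms. For a finite signed measure $\mu$ on $\R$, $\|\mu\|_1$ is the total variation norm and $\|\mu\|_K=\sup_x|\mu((-\infty,x])|$. Note that $\|\mu*\nu\|_K\le\|\mu\|_K\|\nu\|_1$. We identify absolutely continuous measures with their densities. The concentration function of a distribution $H$ is $q_H(s)=\sup_xH([x-s,x+s])$. We write $D=d/dx$, and
\[
\varphi(x)=\frac{1-\cos x}{\pi x^2}=\frac1{2\pi}\int_{-1}^1(1-|\omega|)e^{i\omega x}\,d\omega
\]
for the Fej\'er density, with distribution function $\Psi$. It satisfies $\varphi\ge0.1$ on $[-2,2]$. Constants $c,C$ may change between occurrences and are universal unless indicated otherwise. Throughout, $n\ge2$.

\section{Main Results}\label{sec:main}

Fix a contrast $a$ and define the empirical measures
\[
\wh G_a=\sum_{i=1}^na_i\delta_{y_i},\qquad \wh G=\frac1n\sum_{i=1}^n\delta_{y_i}.
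\]

\begin{Algorithm}[Confidence interval for $a^T\theta$]\label{alg:CI}
The input is $y$, $a$, $B$ and a level $\alpha\in(0,1)$.
\begin{enumerate}
\item Let $t=\sqrt{8\log(8/\alpha)}$, and let $R$ be the uniform distribution on $[-B/\sqrt n,B/\sqrt n]$.
\item Call a pair $(\mu,\nu)$ of measures on the grid $\{jB/n:j\in\Z,\ |j|\le n\}$ \emph{feasible} if $\nu$ is a probability measure, $\mu$ is a signed measure with $\mu(\R)=0$ and $\|\mu\|_1\le\|a\|_1$, and
\begin{equation}
\big\|R*(\wh G_a*\nu-\wh G*\mu)\big\|_K\le(2t+1)\|a\|. \label{eq:feasible}
\end{equation}
\item Output the minimum $\wh\beta_L$ and the maximum $\wh\beta_R$ of $\int x\,d\mu(x)$ over the feasible pairs. If there is no feasible pair, output $\wh\beta_L=\wh\beta_R=0$.
\end{enumerate}
\end{Algorithm}

The distribution function in \eqref{eq:feasible} is piecewise linear with $O(n^2)$ known knots. Each endpoint is therefore the value of a linear program with $O(n)$ variables and $O(n^2)$ constraints.

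\begin{Theorem}\label{thm:main}
Consider the model \eqref{eq:model} with \eqref{eq:range}. For every distribution $F$, the output of Algorithm~\ref{alg:CI} satisfies $\Prob\big(a^T\theta\in[\wh\beta_L,\wh\beta_R]\big)\ge1-\alpha$. If $F$ has the form \eqref{eq:huber}, then
\[
\Prob\left(a^T\theta\in[\wh\beta_L,\wh\beta_R]\ \text{ and }\ \wh\beta_R-\wh\beta_L\le C\sqrt{\log(8/\alpha)}\;\frac{\kappa(\neff,B)}{1-\epsilon}\,\|a\|\right)\ge1-\alpha .
\]
\end{Theorem}

\begin{Remark}\label{rmk:scale}
The proof uses \eqref{eq:huber} only through $q_F(1)\ge(1-\epsilon)/2$, and the algorithm is scale equivariant. So for every $F$ and every $\sigma>0$, the length bound holds with $\kappa(\neff,B)/(1-\epsilon)$ replaced by $\sigma\kappa(nq^2,B/\sigma)/q$, where $q=q_F(\sigma)$. The interval thus also adapts to the scale of the noise.
\end{Remark}

For the lower bound, let $n$ be even and consider the difference of two group means,
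\begin{equation}
\Delta=\frac2n\sum_{i\le n/2}\theta_i-\frac2n\sum_{i>n/2}\theta_i . \label{eq:Delta}
\end{equation}
Here $\|a\|=2/\sqrt n$, so Theorem~\ref{thm:main} gives a length of order $\kappa(\neff,B)/\sqrt{\neff}$.

\begin{Theorem}\label{thm:lower}
For every $\epsilon_0\in(0,1)$ there are constants $c,m_0>0$ with the following property. If $\epsilon\in[\epsilon_0,1)$, $\neff\ge m_0$ and $B\ge\neff^{-1/2}$, then there is an $F$ of the form \eqref{eq:huber} such that every estimator $\wh\Delta$, which may depend on $F$, satisfies
\[
\sup_{\theta\in[-B,B]^n}\Prob\left(|\wh\Delta-\Delta|>c\,\frac{\kappa(\neff,B)}{\sqrt{\neff}}\right)\ge\frac13 .
\]
\end{Theorem}

Apply this to the midpoint of an interval. For fixed $\alpha<1/3$ it shows that the length in Theorem~\ref{thm:main} is optimal in $n$, $\epsilon$ and $B$ jointly. Knowing $\epsilon$, or even all of $F$, improves the worst-case length only by a constant.

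\begin{Remark}
The lower bound grows linearly in $B$, so a condition such as \eqref{eq:range} is necessary. We do not determine the optimal length when $\epsilon\to0$, and we have not tried to make the constants practical.
\end{Remark}

The second algorithm does not take a contrast as input. It builds a score from shifted copies of the sigmoid $\Psi$.

\begin{Algorithm}[Transformation of the responses]\label{alg:T}
The input is $y$ and $B$.
\begin{enumerate}
\item Let $s=\max(1,4B)$, $k=\Big\lceil\frac{\log n}{2\log(s/(2B))}\Big\rceil$ and $\mathcal J=\{j\in\Z:\min_i|y_i/s-j|\le\sqrt n\}$.
\item For $w\in\R^{\mathcal J}$ write $\psi(x)=\sum_jw_j\Psi(x-j)$. Minimize $v$ over $(v,w)$ subject to $\|w\|_1\le v$ and
\begin{equation}
\Big|\frac1n\sum_{i=1}^n\psi^{(l)}(y_i/s)-\mathbf 1\{l=1\}\Big|\le\frac v{\sqrt n},\qquad l=1,\dots,k. \label{eq:calib}
\end{equation}
\item Output $\wt y_i=s\,\psi(y_i/s)$ for $i\le n$, and $\wh\sigma=sv$.
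\end{enumerate}
\end{Algorithm}

This is again a linear program of polynomial size. It uses neither the covariates nor sample splitting.

\begin{Theorem}\label{thm:transform}
Consider the model \eqref{eq:model} with \eqref{eq:range}. For every distribution $F$, every contrast $a$ and every $t>0$,
\begin{equation}
\Prob\big(|a^T(\wt y-\theta)|>9t\,\wh\sigma\|a\|\big)\le8e^{-t^2/8}. \label{eq:subG}
\end{equation}
If $F$ has the form \eqref{eq:huber}, then $\wh\sigma\le C_\alpha\,\bar\kappa/(1-\epsilon)$ with probability at least $1-\alpha$, where
\[
\bar\kappa=sk\asymp(1+B)\Big(1+\frac{\log n}{\log(2+1/B)}\Big).
\]
\end{Theorem}

For fixed $\epsilon>0$, Theorem~\ref{thm:lower} shows that $\bar\kappa$ has the optimal order when $\neff^{-1/2}\le B\le1/\log n$. When $B\asymp1$ it is within a factor $\log\log n$ of optimal.

\begin{Remark}
By generic chaining and the majorizing measure theorem \citep[Chapter 2]{talagrand}, \eqref{eq:subG} implies
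\[
\E\sup_{a\in\mathcal A}|a^T(\wt y-\theta)|/\wh\sigma\le C\,\E\sup_{a\in\mathcal A}|a^T\xi|,\qquad\xi\sim N(0,I_n),
\]
for every set $\mathcal A$ of contrasts. The standard error bounds for constrained least squares, the Lasso and singular value thresholding depend on the noise only through such suprema. The coordinates of $\wt y-\theta$ are not claimed to be independent.
\end{Remark}

\section{Adaptive Confidence Interval for a Contrast}\label{sec:CI}

Moving a constant from $\theta$ to $F$ changes neither the data, the contrasts nor $q_F$. In the analysis of both algorithms we therefore assume $\theta\in[-B,B]^n$, and we replace \eqref{eq:huber} by its consequence $q_F(1)\ge(1-\epsilon)/2$.

\subsection{Coverage}\label{sec:cov}

Define $\mu_\theta=\sum_ia_i\delta_{\theta_i}$ and $\nu_\theta=\frac1n\sum_i\delta_{\theta_i}$. The target $a^T\theta$ is the first moment of $\mu_\theta$. The measures $\wh G_a$ and $\wh G$ have expectations $F*\mu_\theta$ and $F*\nu_\theta$. Hence $\wh G_a*\nu_\theta-\wh G*\mu_\theta$ has expectation zero for every $F$. Algorithm~\ref{alg:CI} keeps the pairs $(\mu,\nu)$ that are compatible with this identity. The fluctuations are controlled by a standard distribution-free bound.

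\begin{Lemma}\label{lem:dkw}
If $y_1,\dots,y_n$ are independent, $a\in\R^n$ and $t>0$, then $\Prob\big(\|\wh G_a-\E\wh G_a\|_K>t\|a\|\big)\le4e^{-t^2/8}$.
\end{Lemma}

Consequently the event
\[
E_t=\big\{\|\wh G_a-F*\mu_\theta\|_K\le t\|a\|\big\}\cap\big\{\|\wh G-F*\nu_\theta\|_K\le t/\sqrt n\big\}
\]
has probability at least $1-8e^{-t^2/8}$. Let $\nu$ be a probability measure and let $\|\mu\|_1\le\|a\|_1\le\sqrt n\|a\|$. On $E_t$, simultaneously for all such pairs,
\begin{equation}
\big\|(\wh G_a*\nu-\wh G*\mu)-F*g_{\mu,\nu}\big\|_K\le2t\|a\|,\qquad g_{\mu,\nu}=\mu_\theta*\nu-\nu_\theta*\mu. \label{eq:cross}
\end{equation}
At the true pair $g_{\mu,\nu}=0$. This gives coverage, up to the rounding of $\theta$ to the grid. The kernel $R$ serves only to absorb that rounding.

\subsection{Length}\label{sec:length}

Let $(\mu,\nu)$ be feasible and $g=g_{\mu,\nu}$. Then $g$ is supported in $[-2B,2B]$. Since $\mu$ and $\mu_\theta$ have total mass zero, on $E_t$ we have
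\begin{equation}
g(\R)=0,\quad\int x\,dg=a^T\theta-\int x\,d\mu,\quad\|g\|_1\le2\sqrt n\|a\|,\quad\|F*R*g\|_K\le(4t+1)\|a\|. \label{eq:g}
\end{equation}
We must therefore show that convolution with a probability measure cannot hide the first moment of a signed measure. If the probability measure has a smooth density $u$, then Taylor expansion writes the distribution function of $u*g$ as
\[
-m_1u+\frac{m_2}{2!}u'-\frac{m_3}{3!}u''+\cdots,\qquad m_j=\int x^j\,dg .
\]
The higher moments can be much larger than $m_1$, and their terms might cancel the first one. The following inequality limits this cancellation.

\begin{Theorem}\label{thm:key}
There is a universal constant $C_0\ge1$ with the following property. Let $u:\R\to[0,\infty)$ be smooth and bounded, with each derivative bounded. For every $k\ge1$ and every real polynomial $P$ of degree at most $k$ with $P(0)=1$,
\[
\|u\|_\infty\le C_0\,k\,\|P(D)u\|_\infty .
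\]
\end{Theorem}

Nonnegativity is essential, as $u(x)=\cos x$ shows. The order $k$ is optimal. Indeed, the periodic Fej\'er kernel $u(x)=\sum_{|j|\le m}\big(1-\frac{|j|}{m+1}\big)e^{ijx}$ has $u(0)=m+1$, while $\prod_{j=1}^m(1+D^2/j^2)u=1$. When $P(D)u$ is exactly constant, $u$ lies in a shift invariant space of dimension at most $k+1$, and the bound follows from the Nikolskii inequality of \citet{be}. In general there is no such space, and neither the coefficients of $P$ nor the oscillations of $u$ are restricted. Our proof compares $\log|P|$ with the logarithmic potential of the Fourier transform of $u$, in the spirit of the Bernstein--Walsh lemma. It uses a nonlinear maximum principle of the type in \citet{cv}.

Theorem~\ref{thm:key} gives the deconvolution bound that we need.

\begin{Lemma}\label{lem:modulus}
Let $H$ be a probability measure, and let $g$ be a signed measure on $[-r,r]$ with $g(\R)=0$. For all $s>0$ and all integers $k\ge1$,
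\[
\Big|\int x\,dg\Big|\le C\,sk\left(\frac{\|H*g\|_K}{q_H(s)}+\|g\|_1\frac{(r/s)^{k+1}}{(k+1)!}\right).
\]
\end{Lemma}

With \eqref{eq:g} and $s\asymp1$, the second term is harmless once $(2B)^{k+1}/(k+1)!\le\neff^{-1/2}$. This happens for $k$ of order $\kappa(\neff,B)$, which explains \eqref{eq:rate}.

\subsection{Why is the Logarithm Necessary?}

The intuition for Theorem~\ref{thm:lower} is as follows. Because $Q$ is arbitrary, $F$ can be chosen so that its characteristic function has bounded support. Such noise barely distinguishes two signed measures on $[-T,T]$ whose first $O(T)$ moments agree. A shift by $T\gg B$ can then be imitated by a signed measure on $[-B,B]$, whose total variation norm is about $(T/B)^{O(T)}$. We only need a multiple of this measure of size $\neff^{-1/2}$ to be a difference of two priors, and this allows $T\asymp\kappa(\neff,B)$. In addition, $F$ can consist of about $1/(1-\epsilon)$ similar bumps at spacing $T$, one of which holds the clean data. For such noise, a shift by $T$ is as hard to detect as a unit shift of $N(0,(1-\epsilon)^{-2})$. The effective noise level is therefore $T/(1-\epsilon)$.

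\section{Extension to Structured Regression Models}\label{sec:ext}

\subsection{Linear Functionals over Convex Classes}

Let $\cF$ be a convex class of functions that is closed under adding constants, and write $\theta(f)=(f(X_1),\dots,f(X_n))$. Assume that $\theta(f)$ satisfies \eqref{eq:range} for all $f\in\cF$. Let $\cL$ be a linear functional that vanishes on constants and has a finite modulus of continuity
\[
\omega_\cL(\sigma)=\sup\big\{\cL f_1-\cL f_2:\ f_1,f_2\in\cF,\ \|\theta(f_1)-\theta(f_2)\|\le\sigma\big\}.
\]
With $N(0,\sigma^2)$ errors, the optimal length of an interval for $\cL f$ is of order $\omega_\cL(\sigma)$ \citep{donoho}. The next result carries this theory over to arbitrary noise, for every design and in finite samples.

\begin{Proposition}\label{prop:convex}
There is an interval that covers $\cL f$ with probability at least $1-\alpha$ for every $f\in\cF$ and every $F$. Under \eqref{eq:huber}, with probability at least $1-\alpha$ it both covers $\cL f$ and has length at most $C_\alpha\,\omega_\cL\big(\bar\kappa/(1-\epsilon)\big)$.
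\end{Proposition}

The distribution $N(0,(1-\epsilon)^{-2})$ has the form \eqref{eq:huber}, so the order $\omega_\cL(1/(1-\epsilon))$ cannot be beaten. Since $\omega_\cL$ is concave, the interval is optimal up to a factor $O(\bar\kappa)$, which is $O(\log n)$ for bounded $B$. By Theorem~\ref{thm:lower}, a factor $\log n/\log\log n$ is necessary for some classes.

\subsection{Removing the Logarithm}

In many models $B$ can be made small by a pilot estimator, and Algorithm~\ref{alg:T} can supply both the pilot and a valid bound on its error. Let $I$ be a fixed subset of the sample with $2\le|I|\le n-2$. Suppose that for each $i\notin I$ we have a vector $S_i\in\R^I$, with entries summing to one, such that
\begin{equation}
|\theta_i-S_i^T\theta_I|\le b_0,\qquad\|S_i\|\le v_0, \label{eq:smoother}
\end{equation}
where $b_0$ and $v_0$ are known.

\begin{Proposition}\label{prop:pilot}
Assume \eqref{eq:range} and \eqref{eq:smoother}, and let $a$ be a contrast that vanishes on $I$. There is an interval, computed by linear programming, that covers $a^T\theta$ with probability at least $1-\alpha$ for every $F$. Suppose that \eqref{eq:huber} holds and that $b_0+(1+B)v_0/(1-\epsilon)\le n^{-\gamma}$ for some $\gamma>0$. Then with probability at least $1-\alpha$ the interval both covers $a^T\theta$ and has length at most $C_{\alpha,\gamma}\|a\|/(1-\epsilon)$.
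\end{Proposition}

\textbf{Treatment effects.} Consider a balanced randomized experiment with $y_i=f(x_i,w_i)+z_i$, where $x_i$ is a binary treatment, the $w_i$ are i.i.d.\ characteristics and $|f|\le1$. By Hoeffding's inequality, the average effect $\E[f(1,w)-f(0,w)]$ is within $O_{\Prob}(n^{-1/2})$ of the contrast \eqref{eq:Delta}. For fixed $\epsilon$, Theorem~\ref{thm:main} gives an interval of length $O(\log n/(\sqrt n\log\log n))$, even if the $w_i$ are unobserved and the outcomes have no mean. Now suppose that the $w_i$ are observed and uniform on $[0,1]^d$, and that $f(x,\cdot)$ lies in a known H\"older ball of exponent $\beta\in(0,1]$. Let $I$ contain half of each arm, and let $S_i$ average within an arm over a cube of side about $n^{-1/(2\beta+d)}$. Then $b_0+v_0=O_{\Prob}(n^{-\beta/(2\beta+d)})$, and Proposition~\ref{prop:pilot} gives length $O(n^{-1/2})$ for every $\beta$ and $d$. A pilot rate faster than $n^{-1/4}$ would require $\beta>d/2$.

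\textbf{Linear models.} An external pilot removes the need for a bounded signal. Consider a linear model with standard Gaussian design and $p/\neff\le n^{-\gamma}$. Huber regression on half of the sample has $\ell_2$ error $O_{\Prob}(\sqrt{p/\neff})$ \citep{dns}. After this fit is subtracted, the other half satisfies \eqref{eq:range} with $B=n^{-\gamma/3}$, with probability tending to one. Take $a$ to be the least squares weights for one coefficient in the model with an intercept. Theorem~\ref{thm:main} then gives length $O_{\Prob}(\neff^{-1/2})$ for any fixed $\gamma>0$. The dimension condition of \citet{xgl} corresponds to $\gamma=1/2$.

\section{Proofs}\label{sec:proof}

We prove Theorem~\ref{thm:key} in Section~\ref{sec:pf-key}, the upper bounds in Section~\ref{sec:pf-main}, and the lower bound in Section~\ref{sec:pf-lower}. The propositions and lemmas follow in Sections~\ref{sec:pf-prop} and~\ref{sec:pf-lem}.

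We use Bernstein's inequality \citep[Chapter 11]{boas} in the following form. If $r\in L^1(\R)$ has Fourier transform supported in $[-1,1]$, then $\|r'\|_\infty\le\|r\|_\infty$ and $\|r'\|_1\le\|r\|_1$. We also fix an even Schwartz function $\chi\ge0$ with $\chi(0)=1$ and $\chi(x)=\int\chi_0(\xi)e^{-i\xi x}d\xi$, where $\chi_0$ is smooth and supported in $[-1/2,1/2]$. For instance, $\chi_0$ can be the self-convolution of a smooth even density on $[-1/4,1/4]$.

\subsection{Proof of Theorem~\ref{thm:key}}\label{sec:pf-key}

\begin{proof}
Let $\eta=\|P(D)u\|_\infty$. By translation it suffices to bound $u(0)$, and we may assume $u(0)>0$.

Suppose $P(s)=(1+cs)P_1(s)$ with $c$ real. Then $u_1=P_1(D)u$ satisfies
\[
u_1(x)=\int_0^\infty e^{-t}(u_1+cu_1')(x-ct)\,dt,
\]
so $\|P_1(D)u\|_\infty\le\eta$. We may therefore assume that $P$ has no real zero. The case $P=1$ is trivial, so let $P$ be nonconstant and write
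\[
A(\omega)=P(i\omega)=\prod_j(1-\omega/\zeta_j).
\]
The zeros of $P$ come in conjugate pairs. Hence the moduli $|\zeta_j|$ come in equal pairs, and $|A|$ is even on $\R$. After replacing $u(x)$ by $u(cx)$ and $P(s)$ by $P(s/c)$, we may assume that
\begin{equation}
\sum_j|\zeta_j|^{-2}=1. \label{eq:norm}
\end{equation}
Set $f=u\chi\ge0$.

\medskip\noindent\emph{Step 1: local inversion of $P(D)$.} Call $\omega\in\R$ \emph{regular} if $A(\omega)\ne0$, $\sum_j|\omega-\zeta_j|^{-2}\le1$ and $|(\log|A|)'(\omega)|\le1$. We claim that, for a universal $C_1$ and every regular $\omega$,
\begin{equation}
\Big|\int f(x)e^{-i\omega x}dx\Big|\le\frac{C_1\eta}{|A(\omega)|}. \label{eq:local}
\end{equation}
Put $b_j=1/(\omega-\zeta_j)$ and $\tau=\operatorname{Im}\sum_jb_j$. For real $|\xi|\le1/2$,
\[
\frac{A(\omega+\xi)}{A(\omega)}=\prod_j(1+b_j\xi)=e^{i\tau\xi+\ell(\xi)},\qquad\ell(\xi)=\sum_j\log(1+b_j\xi)-i\tau\xi .
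\]
Here $\ell(0)=0$, $|\ell'(0)|=|(\log|A|)'(\omega)|\le1$, and $|\ell''|\le4\sum_j|b_j|^2\le4$. Thus $\chi_0e^{-\ell}$ and its first two derivatives are bounded by a universal constant. After two integrations by parts, the Schwartz function
\[
r(x)=\int\frac{\chi_0(\xi)}{A(\omega+\xi)}e^{-i(\omega+\xi)x}d\xi
\quad\text{satisfies}\quad
|r(x)|\le\frac{C}{|A(\omega)|\,(1+(x+\tau)^2)} .
\]
Since $P(-D)r=\chi(x)e^{-i\omega x}$, the integral in \eqref{eq:local} equals $\int r\,P(D)u$. This proves the claim. The point $0$ is regular by \eqref{eq:norm} and the evenness of $|A|$. In particular $\int f\le C_1\eta$.

\medskip
Let $K=k/u(0)$ and $\gamma=C_1K\eta$. We will derive a contradiction from $\gamma\le10^{-3}$. This gives $u(0)\le10^3C_1k\eta$, as required.

\medskip\noindent\emph{Step 2: two potentials.} Let $Z$ be a standard Cauchy variable. For $\omega\in\R$ and $t\ge0$ define
\[
V(\omega,t)=K\int\frac{1-e^{-t|x|}\cos\omega x}{|x|}f(x)\,dx,\qquad
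\phi(\omega,t)=\frac12\,\E\log|A(\omega+tZ)| .
\]
Since $\E\cos((\omega+tZ)x)=e^{-t|x|}\cos\omega x$, we have $V(\omega,t)=\E V(\omega+tZ,0)$. Since $f\ge0$ and $K\int f\le\gamma$,
\begin{equation}
V(\omega,t)\ge V(0,t)\ge0,\qquad|\partial_\omega V|\le\gamma,\qquad|\partial_tV|\le\gamma. \label{eq:V}
\end{equation}
Also $f\ge u(0)/2$ on some interval $[-\delta,\delta]$, so as $|\omega|\to\infty$,
\begin{equation}
V(\omega,0)\ge k\int_0^{\delta|\omega|}\frac{1-\cos x}{x}\,dx=k\log|\omega|-O(1). \label{eq:growth}
\end{equation}
The Poisson formula gives $\E\log|\omega+tZ-\zeta|=\frac12\log\big((\omega-\operatorname{Re}\zeta)^2+(t+|\operatorname{Im}\zeta|)^2\big)$. Hence, whenever $A(\omega)\neq0$,
\begin{equation}
\phi(\omega,t)-\phi(\omega,0)\ge\frac14\sum_j\log\Big(1+\frac{t^2}{|\omega-\zeta_j|^2}\Big). \label{eq:phi}
\end{equation}
By \eqref{eq:norm} and the pairing of the moduli, $\prod_j(1+t^2/|\zeta_j|^2)\ge(1+t^2/2)^2$. As $\phi(0,0)=0$, it follows that
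\begin{equation}
e^{\phi(0,t)}\ge t/\sqrt2 . \label{eq:phi0}
\end{equation}

\medskip\noindent\emph{Step 3: an extremal frequency.} Let $\Gamma(x)=\log(1+e^x)$. This function is convex and increasing. For $x\ge0$ it satisfies $1/2\le\Gamma'(x)\le1$ and $\Gamma''(x)\ge e^{-x}/4$. Consider the continuous function
\[
\Gamma(\phi(\omega,0))-V(\omega,0)=\log\big(1+|A(\omega)|^{1/2}\big)-V(\omega,0).
\]
By \eqref{eq:growth} it tends to $-\infty$ as $|\omega|\to\infty$, so it attains its maximum at some $\omega_0$. Write $\phi_0=\phi(\omega_0,0)$ and $V_0=V(\omega_0,0)$. Comparison with $\omega=0$ gives $\Gamma(\phi_0)\ge\Gamma(0)+V_0$, so $\phi_0\ge0$. We average the maximality property over $\omega+tZ$ and apply Jensen's inequality to obtain
\begin{equation}
\Gamma(\phi(\omega,t))-\Gamma(\phi_0)\le V(\omega,t)-V_0\qquad\text{for all }\omega\in\R,\ t\ge0. \label{eq:max}
\end{equation}
Let $d(t)=\phi(\omega_0,t)-\phi_0$, which is nonnegative by \eqref{eq:phi}.

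We check that $\omega_0$ is regular. By \eqref{eq:max} at $(\omega_0,1)$ and \eqref{eq:V}, we have $d(1)\le2\gamma$. Then \eqref{eq:phi} gives $\sum_j|\omega_0-\zeta_j|^{-2}\le e^{8\gamma}-1\le1$. The first-order condition at $\omega_0$ reads $\frac12\Gamma'(\phi_0)(\log|A|)'(\omega_0)=\partial_\omega V(\omega_0,0)$, so $|(\log|A|)'(\omega_0)|\le4\gamma\le1$. Hence \eqref{eq:local} applies at $\omega_0$, and
\begin{equation}
\partial_tV(\omega_0,0)=K\int f(x)\cos(\omega_0x)\,dx\le\gamma e^{-2\phi_0}. \label{eq:flux}
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.} Define
\[
H(\omega,t)=V(\omega,t)-V_0-\Gamma'(\phi_0)\big(\phi(\omega,t)-\phi_0\big).
\]
By \eqref{eq:max} and convexity, $H\ge0$. Therefore
\[
\frac{H(\omega_0,t)}t=\frac1\pi\int\frac{H(\omega,0)}{t^2+(\omega-\omega_0)^2}\,d\omega
\]
is nonincreasing in $t>0$. By \eqref{eq:flux} and $d\ge0$, its limit as $t\downarrow0$ is at most $\gamma e^{-2\phi_0}$. Now fix $t=30e^{\phi_0}$. Then
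\begin{equation}
H(\omega_0,t)\le t\gamma e^{-2\phi_0}\le0.03\,e^{-\phi_0}. \label{eq:Hsmall}
\end{equation}
On the other hand, \eqref{eq:max} gives
\[
H(\omega_0,t)\ge\Gamma(\phi_0+d(t))-\Gamma(\phi_0)-\Gamma'(\phi_0)d(t).
\]
If $d(t)\ge1$, the right side would be at least $\frac12\min_{[\phi_0,\phi_0+1]}\Gamma''\ge e^{-\phi_0}/(8e)>0.04\,e^{-\phi_0}$, contrary to \eqref{eq:Hsmall}. So $d(t)<1$. By \eqref{eq:V},
\[
V(0,t)-V_0\le V(\omega_0,t)-V_0=H(\omega_0,t)+\Gamma'(\phi_0)d(t)\le2 .
\]
Now \eqref{eq:max} at $(0,t)$ yields $e^{\phi(0,t)}\le e^2(1+e^{\phi_0})<15e^{\phi_0}$. But \eqref{eq:phi0} yields $e^{\phi(0,t)}\ge30e^{\phi_0}/\sqrt2>21e^{\phi_0}$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:transform}}\label{sec:pf-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on $E_t$ with $t=\sqrt{8\log(8/\alpha)}$, an event of probability at least $1-\alpha$.

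\emph{Coverage.} Split each $\delta_{\theta_i}$ between the two adjacent grid points so that its mean is preserved. This turns $(\mu_\theta,\nu_\theta)$ into a pair $(\mu,\nu)$ on the grid with $\mu(\R)=0$, $\|\mu\|_1\le\|a\|_1$ and $\int x\,d\mu=a^T\theta$. Mass moves by at most $B/n$, and the distribution function of $R$ is Lipschitz with constant $\sqrt n/(2B)$. Hence
\[
\|R*(\nu-\nu_\theta)\|_K\le\frac1{2\sqrt n},\qquad\|R*(\mu-\mu_\theta)\|_K\le\frac{\|a\|_1}{2\sqrt n}.
\]
Since $g_{\mu,\nu}=\mu_\theta*(\nu-\nu_\theta)-\nu_\theta*(\mu-\mu_\theta)$, we get $\|R*g_{\mu,\nu}\|_K\le\|a\|$. By \eqref{eq:cross} the pair is feasible, so $a^T\theta\in[\wh\beta_L,\wh\beta_R]$.

\emph{Length.} We first show that for every $b>0$ there is an integer $k$ with
\begin{equation}
1\le k\le C\kappa(\neff,b)\qquad\text{and}\qquad\frac{(2b)^{k+1}}{(k+1)!}\le\neff^{-1/2}. \label{eq:choosek}
\end{equation}
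Let $L=\log(e+\neff)$ and $x=L/b$, and take $k=\lceil C_2(b+L/\log(e+x))\rceil$ with $C_2\ge1$. We have $1+x/\log(e+x)\ge c\sqrt{e+x}$ for all $x>0$. So $k/(2eb)\ge\sqrt{e+x}$ if $C_2$ is a large enough universal constant. Then
\[
\frac{(2b)^{k+1}}{(k+1)!}\le\Big(\frac{2eb}{k+1}\Big)^{k+1}\le(e+x)^{-k/2}\le e^{-L/2},
\]
which proves \eqref{eq:choosek}.

Let $s=1+B/\sqrt n$, so that $q_{F*R}(s)\ge q_F(1)\ge(1-\epsilon)/2$. Apply Lemma~\ref{lem:modulus} with $H=F*R$, $r=2B$, and $k$ from \eqref{eq:choosek} with $b=B/s$. By \eqref{eq:g}, every feasible pair satisfies
\[
\Big|a^T\theta-\int x\,d\mu\Big|\le Csk\left(\frac{2(4t+1)\|a\|}{1-\epsilon}+\frac{2\sqrt n\|a\|}{\sqrt{\neff}}\right)\le Ct\,\frac{s\,\kappa(\neff,B/s)}{1-\epsilon}\,\|a\| .
\]
Finally, $\kappa$ is increasing in its second argument and $B/s\le\min(B,\sqrt n)$. Therefore
\[
s\,\kappa(\neff,B/s)\le\kappa(\neff,B)+\frac B{\sqrt n}\big(1+\sqrt n+\log(e+n)\big)\le C\kappa(\neff,B).\qedhere
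\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
\emph{The tail bound.} After dividing $y$, $\theta$ and $B$ by $s$, we have $s=1$, $2B\le1/2$ and $(2B)^k\le n^{-1/2}$. We work on $E_t$. The argument is deterministic on this event and applies to every $(v,w)$ that satisfies the constraints, so the dependence of $\psi$ on the data is harmless.

By Bernstein's inequality, $\|\psi^{(l)}\|_\infty\le v$ and $\|\psi^{(l+1)}\|_1\le v$ for all $l\ge0$. Integration by parts gives $|\int\psi^{(l)}d\mu|\le v\|\mu\|_K$ for every signed measure $\mu$ of total mass zero. Let $h(x)=\int\psi(x+z)\,dF(z)$ and
\[
b_l=\int h^{(l)}d\nu_\theta=\int\psi^{(l)}d(F*\nu_\theta).
\]
Then $|b_l|\le v$ for all $l$. By $E_t$ and \eqref{eq:calib},
\begin{equation}
\Big|a^T\wt y-\sum_ia_ih(\theta_i)\Big|\le vt\|a\|,\qquad|b_l-\mathbf 1\{l=1\}|\le\frac{v(1+t)}{\sqrt n}\quad(1\le l\le k). \label{eq:bl}
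\end{equation}

We next recover $h$ from the averages $b_l$. Let $M(\zeta)=\int e^{\zeta x}d\nu_\theta(x)=\sum_jM_j\zeta^j$, so that $|M_j|\le B^j/j!$. On the complex disc $|\zeta|\le1/(2B)$ we have $|M(\zeta)|\ge2-\sqrt e$. For $|x|\le B$ expand
\[
e^{\zeta x}/M(\zeta)=\sum_{l\ge0}c_l(x)\zeta^l .
\]
Then $c_0=1$ and $c_1(x)=x-M_1$. Since $\sqrt e/(2-\sqrt e)<5$, Cauchy's estimate gives $|c_l(x)|\le5(2B)^l$. All derivatives of $h$ are bounded by $v$, so $h$ equals its Taylor series and $b_l=\sum_jM_jh^{(l+j)}(0)$. By absolute convergence,
\[
\sum_lc_l(x)b_l=\sum_mh^{(m)}(0)\sum_{l+j=m}c_l(x)M_j=\sum_mh^{(m)}(0)\frac{x^m}{m!}=h(x).
\]
Together with \eqref{eq:bl}, this shows that for $|x|\le B$,
\[
|h(x)-b_0-(x-M_1)|\le\frac{5v(1+t)}{\sqrt n}\sum_{l=1}^k(2B)^l+5v\sum_{l>k}(2B)^l\le\frac{5v(2+t)}{\sqrt n}.
\]
Since $\sum_ia_i=0$ and $\|a\|_1\le\sqrt n\|a\|$, we conclude that $|a^T(\wt y-\theta)|\le(6t+10)v\|a\|$. This proves \eqref{eq:subG} for $t\ge4$. For $t<4$ the right side of \eqref{eq:subG} exceeds one.

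\emph{The size of $\wh\sigma$.} We return to the original scale. Let $u(x)=\frac1n\sum_i\varphi(y_i/s-x)$ and $\wh q=q_{\wh G}(2s)$. Then $u\ge0$ and $\|u\|_\infty\ge\wh q/10$. For $j\in\Z$ let $U_j=\big((-1)^lu^{(l)}(j)\big)_{0\le l<k}\in\R^k$, and let $e_0=(1,0,\dots,0)$. The constraint \eqref{eq:calib} says that $\|\sum_jw_jU_j-e_0\|_\infty\le v/\sqrt n$. One integration by parts in the Fourier integral for $\varphi$ gives $|\varphi^{(l)}(x)|\le1/|x|$ for all $l$. Hence $U_j\to0$ as $|j|\to\infty$, and $\|U_j\|_\infty\le n^{-1/2}$ for $j\notin\mathcal J$. In particular, the convex set
\[
\mathcal K=\Big\{\sum_{j\in\Z}w_jU_j:\ \|w\|_1\le1\Big\}
\]
is compact.

Take $c=(c_0,\dots,c_{k-1})\in\R^k$ and put $r=\sum_lc_l(-1)^lu^{(l)}$. Every real number is within $1/2$ of an integer, and $\|r'\|_\infty\le\|r\|_\infty$. So $\sup_j|r(j)|\ge\|r\|_\infty/2$. By Theorem~\ref{thm:key},
\[
\max_{x\in\mathcal K}c^Tx=\sup_j|r(j)|\ge\frac{|c_0|\,\|u\|_\infty}{2C_0k}\ge\frac{\wh q}{20C_0k}\,c^Te_0 .
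\]
This holds for all $c$, so the separation theorem gives $e_0=\sum_{j\in\Z}w_jU_j$ for some $w$ with $\|w\|_1\le20C_0k/\wh q$. Deleting the terms with $j\notin\mathcal J$ leaves a feasible point with $v=20C_0k/\wh q$. The point $w=0$, $v=\sqrt n$ is also feasible. Therefore
\begin{equation}
\wh\sigma\le\bar\sigma:=\frac{20C_0\bar\kappa}{\max(\wh q,n^{-1/2})}. \label{eq:sigmabar}
\end{equation}
Let $\sigma_*$ be the deterministic number obtained from $\bar\sigma$ by replacing $\wh q$ with $q_*=q_{F*\nu_\theta}(2s)$. By Lemma~\ref{lem:dkw}, with probability at least $1-4e^{-t^2/8}$ we have $|\wh q-q_*|\le2t/\sqrt n$, and hence
\begin{equation}
(1+2t)^{-1}\sigma_*\le\bar\sigma\le(1+2t)\sigma_*. \label{eq:sigmastar}
\end{equation}
Since $1+B\le2s$, we have $q_*\ge q_F(1)$. Under \eqref{eq:huber} this gives $\sigma_*\le40C_0\bar\kappa/(1-\epsilon)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pf-lower}

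In this subsection constants may depend on $\epsilon_0$. Let $p_T(x)=T/(\pi(T^2+x^2))$ be the Cauchy density of scale $T$. Let $\chi_\Omega$ be the probability density proportional to $\chi(2\Omega x)$. Its Fourier transform is supported in $[-\Omega,\Omega]$. Fix $\Omega\ge\pi$ so large that $\int\chi_\Omega(t)e^{-t^2/2}dt\ge1-\epsilon_0/2$. Since $\chi_\Omega$ is even, the ratio of the densities of $\chi_\Omega*N(0,1)$ and $N(0,1)$ at $x$ equals $\int\chi_\Omega(t)e^{-t^2/2}\cosh(xt)\,dt$. Hence
\begin{equation}
\chi_\Omega*N(0,1)\ge(1-\epsilon_0/2)N(0,1). \label{eq:dominate}
\end{equation}
We consider signed measures $g$ that look like a shift by $T$ after smoothing, in the sense that
\begin{equation}
g*\chi_\Omega=(\delta_{T/2}-\delta_{-T/2})*\rho\qquad\text{for some function $\rho$ with }|\rho|\le Mp_T. \label{eq:mimic}
\end{equation}
The next two lemmas are proved in Section~\ref{sec:pf-lem}.

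\begin{Lemma}\label{lem:noise}
For every $T\ge1$ and $\epsilon\in[\epsilon_0,1)$ there is a density $F$ of the form \eqref{eq:huber} such that \eqref{eq:mimic} implies $|F*g|\le CM(1-\epsilon)F$ pointwise.
\end{Lemma}

\begin{Lemma}\label{lem:signal}
There are constants $\kappa_0$, $M$ and $c>0$ with the following property. If $\neff\ge16$ and $\kappa(\neff,B)\ge\kappa_0$, then there exist $T\ge\max(1,c\,\kappa(\neff,B))$ and a signed measure $g$ on $[-B,B]$ that satisfies \eqref{eq:mimic} and
\[
g(\R)=0,\qquad\int x\,dg=T,\qquad\|g\|_1\le\neff^{1/4}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Throughout, $\theta_i=0$ for $i>n/2$.

Suppose first that $\kappa(\neff,B)<\kappa_0$. Take $F=N(0,(1-\epsilon)^{-2})$, whose density dominates that of $(1-\epsilon)N(0,1)$. Compare $\theta=0$ with the vector that has $\theta_i=1/(2\sqrt{\neff})\le B$ for $i\le n/2$. The Kullback--Leibler divergence is $1/16$, so the total variation distance is less than $1/3$. Under one of the two vectors, the error of $\wh\Delta$ is at least $1/(4\sqrt{\neff})$ with probability at least $1/3$. This settles the first case.

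Otherwise, take $T$ and $g$ from Lemma~\ref{lem:signal} and $F$ from Lemma~\ref{lem:noise}. Let $\tau=\delta/\sqrt{\neff}$ for a small constant $\delta\in(0,1)$, so that $\tau\|g\|_1\le1$. With $g=g_+-g_-$ the Jordan decomposition, define two probability measures on $[-B,B]$ by
\[
\mu_\pm=\big(1-\tau\|g\|_1/2\big)\delta_0+\tau g_\pm .
\]
Draw $\theta_1,\dots,\theta_{n/2}$ i.i.d.\ from $\mu_+$ or from $\mu_-$. The corresponding responses are i.i.d.\ from $F*\mu_+$ or from $F*\mu_-$. Since $F*\mu_-\ge F/2$, the chi-squared divergence for one response is
\[
\int\frac{(F*\mu_+-F*\mu_-)^2}{F*\mu_-}\le2\tau^2\int\frac{(F*g)^2}F\le C\tau^2(1-\epsilon)^2=\frac{C\delta^2}n .
\]
For the whole sample it is at most $e^{C\delta^2}-1$. Fix $\delta$ so that the total variation distance between the two distributions of the data is at most $1/6$.

The two prior means of $\Delta$ differ by $\tau T$. Under either prior, $\Delta$ has variance at most $B^2\tau\|g\|_1/n$. As $T\ge cB$ and $n\ge\neff$, Chebyshev's inequality gives
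\[
\Prob\big(|\Delta-\E\Delta|\ge\tau T/4\big)\le\frac{16B^2\|g\|_1}{n\tau T^2}\le C\neff^{-1/4}\le\frac1{12}
\]
once $m_0$ is large. Consider the test that selects the prior whose mean of $\Delta$ is closer to $\wh\Delta$. Under one of the priors it errs with probability at least $5/12$. An error forces $|\wh\Delta-\E\Delta|\ge\tau T/2$. Under that prior, therefore, $|\wh\Delta-\Delta|>\tau T/4$ with probability at least $1/3$. Since $\tau T\ge c\,\delta\,\kappa(\neff,B)/\sqrt{\neff}$, the theorem follows.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:convex} and Proposition~\ref{prop:pilot}}\label{sec:pf-prop}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
We first recall the affine estimators of \citet{donoho}. For $\sigma>0$, the function
\[
x\mapsto\sup\{\cL h:\ h\in\cF-\cF,\ \|\theta(h)-x\|\le\sigma\}
\]
is concave on $\R^n$, finite near $0$, and equal to $\omega_\cL(\sigma)$ at $0$. Let $a_\sigma$ be a supergradient at $0$. Minimizing the supergradient inequality over $x$ with $\|\theta(h)-x\|\le\sigma$ gives
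\[
\cL h-a_\sigma^T\theta(h)+\sigma\|a_\sigma\|\le\omega_\cL(\sigma)\qquad\text{for all }h\in\cF-\cF.
\]
Taking $h$ constant shows that $a_\sigma$ is a contrast and that $\sigma\|a_\sigma\|\le\omega_\cL(\sigma)$. The display also gives a number $c_\sigma$ with $|\cL f-c_\sigma-a_\sigma^T\theta(f)|\le\omega_\cL(\sigma)$ for all $f\in\cF$.

Choose $t$ with $8\big(2\log_2(1+2t)+3\big)e^{-t^2/8}\le\alpha$. Let $\sigma$ be the smallest power of two that is at least the statistic $\bar\sigma$ in \eqref{eq:sigmabar}, and report
\[
c_\sigma+a_\sigma^T\wt y\ \pm\ (9t+1)\,\omega_\cL(\sigma).
\]
On the event \eqref{eq:sigmastar}, $\sigma$ belongs to a deterministic set of at most $2\log_2(1+2t)+2$ values. Apply \eqref{eq:subG} to the contrasts for all these values, and use $\wh\sigma\le\sigma$. With probability at least $1-\alpha$, the interval covers $\cL f$ and \eqref{eq:sigmastar} holds. Under \eqref{eq:huber}, we then have $\sigma\le C_\alpha\bar\kappa/(1-\epsilon)$. The length bound follows because $\omega_\cL$ is nonnegative, nondecreasing and concave.
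\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
Run Algorithm~\ref{alg:T} on $y_I$, and put $\wh\theta_i=S_i^T\wt y_I$ for $i\notin I$. Each $S_i-S_j$ is a contrast of norm at most $2v_0$. Let $t=\sqrt{8\log(24n^2/\alpha)}$ and $\wh B=b_0+9t\wh\sigma v_0$. By \eqref{eq:subG} and a union bound over pairs, with probability at least $1-\alpha/3$ the vector $(\theta_i-\wh\theta_i)_{i\notin I}$ satisfies \eqref{eq:range} with $\wh B$ in place of $B$. Run Algorithm~\ref{alg:CI} on $(y_i-\wh\theta_i)_{i\notin I}$ with the bound $\wh B$ and level $\alpha/3$, and add $\sum_{i\notin I}a_i\wh\theta_i$ to both endpoints. Theorem~\ref{thm:main} applies conditionally on $y_I$ and gives coverage.

Under \eqref{eq:huber}, Theorem~\ref{thm:transform} gives $\wh\sigma\le C_\alpha(1+B)\log n/(1-\epsilon)$ with probability at least $1-\alpha/3$. Then $\wh B\le C_{\alpha,\gamma}n^{-\gamma/2}$. For every $m\le n$,
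\[
\kappa(m,\wh B)\le1+\wh B+\frac{\log(e+n)}{\log(e+1/\wh B)}\le C_{\alpha,\gamma},
\]
and the length bound follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of Technical Lemmas}\label{sec:pf-lem}

\begin{proof}[Proof of Lemma~\ref{lem:dkw}]
Assume $\|a\|=1$, and let $\xi_i$ be independent Rademacher variables. By symmetrization, for $\lambda>0$,
\[
\E\exp\big(\lambda\|\wh G_a-\E\wh G_a\|_K\big)\le\E\exp\Big(2\lambda\sup_x\Big|\sum_i\xi_ia_i\mathbf 1\{y_i\le x\}\Big|\Big).
\]
Given $y$, the supremum is at most the largest absolute partial sum of the $\xi_ia_i$, taken in the order of the $y_i$. By L\'evy's maximal inequality, the right side is at most $2\,\E e^{2\lambda|\sum_i\xi_ia_i|}\le4e^{2\lambda^2}$. Apply Markov's inequality with $\lambda=t/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modulus}]
By scaling, assume $s=1$. Write $m_j=\int x^jdg$, and assume $m_1\ne0$. Let $u=H*\varphi$, with distribution function $U$. Then $\|u\|_\infty\ge q_H(1)/10$, and Bernstein's inequality gives $\|u^{(l)}\|_\infty\le\|u\|_\infty$ for all $l$. The function $x\mapsto\int U(x-t)\,dg(t)$ is the distribution function of $\varphi*H*g$, so its absolute value is at most $\|H*g\|_K$. Expand $U(x-t)$ to order $k$ in $t$. Since $g(\R)=0$, we obtain
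\[
\Big|\sum_{j=1}^k\frac{(-1)^jm_j}{j!}u^{(j-1)}(x)\Big|\le\|H*g\|_K+\|g\|_1\frac{r^{k+1}}{(k+1)!}\|u\|_\infty .
\]
The sum equals $-m_1P(D)u(x)$ for a real polynomial $P$ of degree less than $k$ with $P(0)=1$. By Theorem~\ref{thm:key}, the supremum over $x$ of the left side is at least $|m_1|\,\|u\|_\infty/(C_0k)$. Dividing by $\|u\|_\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\lambda=(1-\epsilon)/(1-\epsilon_0/2)^2$, so that $\lambda<1$ and $\lambda\le4(1-\epsilon)$. Put $r=(1-\lambda)/(1+\lambda)$ and $W=T/\lambda\ge T\ge1$. Define the probability measures
\[
\Lambda=(1-\epsilon_0/2)\sum_{j\in\Z}\lambda r^{|j|}\delta_{jT}+(\epsilon_0/2)\,p_W,\qquad F=N(0,1)*\chi_\Omega*\Lambda .
\]
The atom of $\Lambda$ at zero and \eqref{eq:dominate} give $F\ge(1-\epsilon)N(0,1)$. So $F$ has the form \eqref{eq:huber}.

Since $|p_W'|\le p_W/W$, a shift by at most $W$ changes $p_W$ by a factor of at most $e$, and likewise for $p_T$. In particular $\chi_\Omega*p_W\ge c\,p_W$, and so
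\begin{equation}
F\ge c\,N(0,1)*p_W. \label{eq:envelope}
\end{equation}
Let $\Lambda'=(\delta_{T/2}-\delta_{-T/2})*\Lambda$. Its continuous part is at most $C\lambda p_W$ in absolute value. Since $1-r\le2\lambda$ and $r\le e^{-\lambda}$, its atom at $x_j=(j+\frac12)T$ has absolute value at most
\[
\lambda\big|r^{|j|}-r^{|j+1|}\big|\le C\lambda^2e^{-\lambda|j|}\le C\lambda\,Tp_W(x_j).
\]
Comparing a sum with an integral gives $\sum_jTp_W(x_j)p_T(x-x_j)\le C(p_W*p_T)(x)$. Moreover $p_W*p_T=p_{W+T}\le2p_W$. Thus $|\Lambda'|*p_T\le C\lambda p_W$. By \eqref{eq:mimic},
\[
|F*g|=|N(0,1)*\rho*\Lambda'|\le CM\lambda\,N(0,1)*p_W ,
\]
and the lemma follows from \eqref{eq:envelope}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
Let $L=\log(e+\neff)$ and $\ell=L/\log(e+L/B)$, so that $\kappa:=\kappa(\neff,B)=1+B+\ell$. We take $\kappa_0\ge3$. Then $\max(B,\ell)\ge\kappa/3\ge1$.

Suppose first that $B\ge\ell$. Take $T=B$, let $\beta$ be the uniform density on $[-T/2,T/2]$, and set $g=(\delta_{T/2}-\delta_{-T/2})*\beta$. This measure has the required support, mass and first moment, and $\|g\|_1\le2\le\neff^{1/4}$. Also $\rho=\beta*\chi_\Omega\le Cp_T*p_1\le Cp_T$.

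Now suppose that $\ell>B$. Let $J=\lfloor\ell/300\rfloor$ and $T=\pi J/\Omega\le J$. If $\kappa_0$ is large enough, then $T\ge1$ and $T\ge c\kappa\ge cB$. Define the polynomial
\[
S(\xi)=\Big(1-\frac{\xi^2}{J^2}\Big)^J\prod_{j=1}^J\Big(1-\frac{\xi^2}{j^2}\Big).
\]
Let $d=12J+1$, and let $\beta$ be the $d$-fold convolution of the uniform density on $[-B/d,B/d]$. For $l\le d$, the derivative $D^l\beta$ is a signed measure on $[-B,B]$ with $\|D^l\beta\|_1\le(d/B)^l$. In this proof a hat denotes the Fourier transform, $\wh g(\omega)=\int e^{i\omega x}dg(x)$. Define $g$ by
\[
\wh g(\omega)=iT\omega\,S\Big(\frac{T\omega}{2\pi}\Big)^3\,\wh\beta(\omega).
\]
Then $g$ is a real linear combination of $D\beta,\dots,D^d\beta$, with $g(\R)=0$ and $\int x\,dg=T$.

\emph{The norm of $g$.} Put $\zeta=Td/(2\pi B)$, so that $\zeta/J\le3J/B$. Using $1+\zeta^2/j^2\le(J/j)^2(1+\zeta^2/J^2)$ and $J^J/J!\le e^J$, we get $S(i\zeta)\le e^{2J}(1+\zeta^2/J^2)^{2J}$. Summing the absolute values of the coefficients gives
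\[
\|g\|_1\le\frac{Td}B\,S(i\zeta)^3\le\frac{13J^2}B\,e^{6J}\Big(1+\frac{3J}B\Big)^{12J}\le\Big(e+\frac JB\Big)^{34J}.
\]
Since $J\le L$ and $34J\le\ell/8$, this is at most $e^{L/8}\le\neff^{1/4}$.

\emph{Verification of \eqref{eq:mimic}.} Use the variable $\xi=T\omega/(2\pi)$. The transform $\wh\chi_\Omega$ vanishes unless $|\xi|\le J/2$. Let $\sinc\xi=\sin(\pi\xi)/(\pi\xi)=\prod_{j\ge1}(1-\xi^2/j^2)$. For $|\xi|\le J/2$ we have $S(\xi)=e^{-Y(\xi)}\sinc\xi$, where
\[
Y(\xi)=\sum_{l\ge1}\frac{\xi^{2l}}l\Big(J^{1-2l}-\sum_{j>J}j^{-2l}\Big).
\]
Each bracket lies in $[0,J^{1-2l}]$. Hence $Y\ge0$ and $0\le Y''\le C$ on this interval. Since $Y(0)=Y'(0)=0$, we also have $Y'(\xi)^2=2\int_0^\xi Y'Y''\le CY(\xi)$. It follows that $e^{-3Y}$ and its first two derivatives are bounded uniformly in $J$.

The transform of $\delta_{T/2}-\delta_{-T/2}$ is $iT\omega\sinc\xi$. So the identity in \eqref{eq:mimic} holds with
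\[
\rho(x)=\frac1T\int\rho_0(\xi)e^{-2\pi i\xi x/T}d\xi,\qquad
\rho_0(\xi)=(\sinc\xi)^2\,e^{-3Y(\xi)}\,\wh\beta\Big(\frac{2\pi\xi}T\Big)\,\wh\chi_\Omega\Big(\frac{2\pi\xi}T\Big).
\]
The last two factors and their first two derivatives are bounded, because $T\ge cB$ and $T\ge1$. The function $\sinc^2$ and its first two derivatives are $O(1/(1+\xi^2))$. Therefore $\|\rho_0\|_1+\|\rho_0''\|_1\le C$. Two integrations by parts give $|\rho(x)|\le CT^{-1}\min(1,T^2/x^2)\le Mp_T(x)$.
\end{proof}

\end{document}
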